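\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[Symmetry with an unknown singular set]{Symmetry of singular solutions when the position of the singular set is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta_pu=f(u)$ with zero Dirichlet data that may be singular on a set of zero capacity, located anywhere in the domain. We prove that a solution of finite energy in a ball is radial if and only if it satisfies the Pohozaev identity, and that the Gidas--Ni--Nirenberg theorem holds for stationary solutions in symmetric convex domains. As a consequence, in dimension $n\ge4$ the only unbounded positive solution of the Gelfand problem in the unit ball with finitely many singular points is $-2\log|x|$. This is false in dimension three.
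\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded convex domain and let $1<p\le n$. This paper deals with the problem
\begin{equation}\tag{$P$}\label{P}
\begin{cases}
-\Delta_p u=f(u) & \text{in }\Omega\setminus\Gamma\\
u>0 & \text{in }\Omega\setminus\Gamma\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $f$ is locally Lipschitz on $[0,\infty)$ and positive on $(0,\infty)$, and $\Gamma\subset\Omega$ is a compact set of zero $p$-capacity. Nothing is assumed about the position of $\Gamma$. We set $F(s)=\int_0^sf$ and
\[
T:=|\nabla u|^{p-2}\nabla u\otimes\nabla u-\Big(\frac1p|\nabla u|^p-F(u)\Big)\,\mathrm{Id}.
\]

\begin{defn}
A \emph{solution} of \eqref{P} is a function $u\in C^1(\overline\Omega\setminus\Gamma)$, positive in $\Omega\setminus\Gamma$ and zero on $\partial\Omega$, such that
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f(u)\varphi\,dx
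\end{equation}
for all $\varphi\in C^1_c(\Omega\setminus\Gamma)$. It has \emph{finite energy} if $|\nabla u|^p+F(u)\in L^1(\Omega)$. It is \emph{stationary} if, in addition, $\dv T=0$ in the sense of distributions in the whole of $\Omega$.
\end{defn}

Stationarity means that $u$ is critical for the energy under smooth deformations of the domain. It is automatic for bounded solutions, and it is the usual assumption in the regularity theory of supercritical equations \cite{Pa1,Pa2}.

When $\Gamma=\emptyset$, solutions inherit the symmetries of $\Omega$. This is the theorem of Gidas, Ni and Nirenberg \cite{GNN}, extended to $p\ne2$ in \cite{DP,DS}; see also \cite{Br2}. Singular solutions were treated in \cite{Te,CLN,Sc,EFS} for $p=2$, and by Esposito, Montoro and Sciunzi \cite{EMS} for $p\neq2$. For recent results in the whole space see \cite{EMSV,Ya}. In all these works the singular set is placed, by hypothesis, where a moving plane does not have to cross it, typically on the hyperplane of symmetry.

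Without such a hypothesis symmetry can fail. Solutions with prescribed singular sets were constructed in \cite{MaPa}, and finite energy does not help. Consider the Gelfand problem
\begin{equation}\label{G}
-\Delta u=\kappa e^u\ \text{ in }\Omega\setminus\Gamma,\qquad u>0\ \text{ in }\Omega\setminus\Gamma,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $\kappa>0$. In the unit ball of $\R^3$, Matano and R\'eba\"{\i} found solutions whose singular point is any given point close to the centre, see \cite{Re}. There is also an explicit example, built on the homogeneous solutions in \cite{BVV}. For $n=3$ and $0<\varepsilon<1$, the function
\begin{equation}\label{example}
u=-2\log(|x|+\varepsilon x_1),\qquad \kappa=2(1-\varepsilon^2),
\end{equation}
solves \eqref{G} in the spheroid $\{|x|+\varepsilon x_1<1\}$. It has finite energy and is singular at just one of the two foci.

Two questions arise. First, can a solution of \eqref{G} in a ball of dimension $n\ge4$ have a singular point away from the centre, or several singular points? Unbounded solutions of \eqref{G} are the subject of the paper of Brezis and V\'azquez \cite{BV} and of several of its open problems. For $n\ge4$, D\'avila and Dupaigne \cite{DD} showed that the solution $-2\log|x|$ persists under small deformations of the ball, but we know of no global answer. Second, for which singular solutions does the Gidas--Ni--Nirenberg theorem remain true? We answer both questions.

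For a unit vector $e$ and a solution of finite energy, define
\[
\D_e(u):=\int_\Omega\Big(\frac1p|\nabla u|^p-|\nabla u|^{p-2}(\partial_eu)^2-F(u)\Big)dx
+\frac{p-1}{p}\int_{\partial\Omega}|\nabla u|^p(x\cdot e)(\nu\cdot e)\,dS,
\]
where $\nu$ is the outer normal. This is the defect in the Pohozaev identity in the direction $e$. It vanishes for stationary solutions, see \eqref{defect} below.

\begin{thm}\label{main}
Let $\Omega$ be symmetric with respect to $\{x_1=0\}$ and let $u$ be a solution of \eqref{P} of finite energy. Then $\D_{e_1}(u)\ge0$. If $\D_{e_1}(u)=0$, and in particular if $u$ is stationary, then $u$ is even in $x_1$ and
\[
\partial_1u>0\quad\text{in }\{x\in\Omega\setminus\Gamma:\ x_1<0,\ \nabla u(x)\ne0\}.
\]
\end{thm}

In a ball a single scalar identity characterizes symmetry.

\begin{thm}\label{ball}
Let $\Omega=B_1$ and let $u$ be a solution of \eqref{P} of finite energy. Then
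\begin{equation}\label{poho}
\frac{n-p}{p}\int_{B_1}|\nabla u|^p\,dx+\frac{p-1}{p}\int_{\partial B_1}|\nabla u|^p\,dS\ \ge\ n\int_{B_1}F(u)\,dx,
\end{equation}
and equality holds if and only if $u$ is radial. In that case $u$ extends to a function in $C^1(\overline{B_1}\setminus\{0\})$ with negative radial derivative.
\end{thm}

For example, let $p=2$ and $f(s)=\kappa(1+s)^q$ with $q>\frac{n+2}{n-2}$. By Pacard's theorem \cite{Pa1,Pa2}, a positive stationary weak solution in $H^1_0\cap L^{q+1}$ is smooth outside a relatively closed set of dimension at most $n-2\frac{q+1}{q-1}$. If it is bounded near $\partial B_1$, Theorem \ref{ball} shows that it is radial, so it has at most one singular point.

For $p=2$, isolated singularities of sufficiently supercritical problems satisfy the hypothesis of these theorems automatically.

\begin{thm}\label{isolated}
Let $p=2$, $n\ge4$, and let $u$ be a solution of \eqref{P}. Assume one of the following.
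\begin{itemize}
\item[(i)] $\Gamma$ is countable, $u$ has finite energy, and $sf(s)\ge(q+1)F(s)$ for all large $s$ and some $q>\frac{n+1}{n-3}$.
\item[(ii)] $\Gamma$ is finite and $F(s)\le Cf(s)$ for all large $s$.
\end{itemize}
Then $u$ is stationary. If $\Omega$ is symmetric with respect to $\{x_1=0\}$, then $u$ has the properties stated in Theorem \ref{main} and is locally bounded away from that hyperplane. If $\Omega=B_1$, then $u$ is radial.
\end{thm}

In case (ii) no condition of any kind is imposed on $u$ near $\Gamma$.

\begin{cor}\label{gelfand}
Let $n\ge4$ and let $u$ be a solution of \eqref{G} in $B_1$ with $\Gamma$ finite. Then either $u$ extends to a smooth radial solution in $B_1$, or $\kappa=2(n-2)$ and $u=-2\log|x|$.
\end{cor}

The three-dimensional examples above show that $n\ge4$ is necessary in Theorem \ref{isolated} and Corollary \ref{gelfand}. They also show that the condition $\D_{e_1}(u)=0$ cannot be dropped from Theorem \ref{main}.

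As in \cite{EMS}, the solution is never estimated near $\Gamma$. It is compared with a rearranged copy of itself, in such a way that only one sign of the difference matters near the singular set, and that set is then removed by a capacitary cut-off. From \cite{EMS} we take this cut-off and the double cut-off that prevents the singular and critical sets from disconnecting the domain.

In \cite{EMS} the copy is a reflection, and the good sign comes from the position of $\Gamma$. We need another source for this sign. We use the continuous Steiner symmetrization of Brock \cite{Br1,Br2}, whose own argument requires a remainder estimate that is false for \eqref{example}. The new observation is that the symmetrized function, after a small stretching in the $x_1$-direction, lies above $u$. Fatou's lemma then replaces the remainder estimate, and the cost of the stretching is exactly $\D_{e_1}(u)$. Pohozaev's identity was used to prove radial symmetry of bounded solutions for $p\ge n$ in \cite{Li,KP,Se}, by a different argument based on the isoperimetric inequality.

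Section \ref{tech} contains the cut-off lemmas and the main estimate. Theorems \ref{main} and \ref{ball} are proved in Section \ref{proofs}, and Theorem \ref{isolated} and Corollary \ref{gelfand} in Section \ref{proofs2}.

\section{Some technical results}\label{tech}

{\bf Notation.} The letters $c,C$ stand for positive constants that may change from line to line. We write $x=(x_1,y)$ with $y\in\R^{n-1}$, and $\pi(x)=y$. The solution $u$ is extended by zero outside $\Omega$. We set
\[
R_\lambda(x)=(2\lambda-x_1,y),\qquad u_\lambda=u\circ R_\lambda,\qquad E(v)=\frac1p\int_{\R^n}|\nabla v|^p\,dx,
\]
\[
V=|\nabla u|^{p-2}\nabla u,\qquad Z=\{x\in\Omega\setminus\Gamma:\ \nabla u(x)=0\}.
\]
In this section $u$ is a solution of finite energy.

That $\Gamma$ has zero $p$-capacity means that there are $\phi_k\in C_c^\infty(\Omega)$ with $\phi_k\ge1$ on $\Gamma$ and $\|\nabla\phi_k\|_{L^p}\to0$. It implies $\mathcal H^{n-1}(\Gamma)=0$, see \cite[Chapter 2]{HKM}. As in \cite{EMS}, put $\psi_k=\min\{1,(1-2\phi_k)^+\}$. Along a subsequence,
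\begin{equation}\label{cutoff}
0\le\psi_k\le1,\qquad\psi_k=0\text{ near }\Gamma,\qquad\psi_k\to1\text{ a.e.},\qquad\|\nabla\psi_k\|_{L^p}\to0 .
\end{equation}

We use four standard facts. The solution is of class $C^{2,\alpha}_{loc}$ in $\Omega\setminus(\Gamma\cup Z)$. By Hopf's lemma \cite{Va}, $\nabla u\ne0$ on $\partial\Omega$. The field $V$ belongs to $W^{1,2}_{loc}(\Omega\setminus\Gamma)$, see \cite{CM}. Finally, $\dv T=0$ in $\Omega\setminus\Gamma$, see \cite{DMS}.

Let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $\Gamma$. On $\partial\Omega$ we have $T\nu=\frac{p-1}p|\nabla u|^p\nu$. Applying the divergence theorem to the product of $T$ with $(1-\zeta)(x\cdot e)e$, we find
\begin{equation}\label{defect}
\D_e(u)=-\int_\Omega T:DX\,dx,\qquad X=\zeta(x)\,(x\cdot e)\,e .
\end{equation}

\begin{lem}\label{test}
The function $u$ belongs to $W^{1,p}_0(\Omega)$. For every $\varphi\in W^{1,p}_0(\Omega)$ we have $f(u)\varphi\in L^1(\Omega)$, and \eqref{weak} holds.
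\end{lem}

\begin{proof}
By \eqref{cutoff}, for each $M>0$ the functions $\min\{u,M\}\psi_k$ converge in $W^{1,p}_0(\Omega)$ to $\min\{u,M\}$. Letting $M\to\infty$ gives the first claim.

Let $\varphi\in W^{1,p}_0(\Omega)$ be bounded and nonnegative. By density we may test \eqref{weak} with $\varphi\psi_k$. Since $V\in L^{p/(p-1)}(\Omega)$, the left-hand side tends to $\int V\cdot\nabla\varphi$. Hence $f(u)\varphi\in L^1$ by Fatou's lemma, and \eqref{weak} follows by dominated convergence. Monotone convergence removes the boundedness of $\varphi$. In general write $\varphi=\varphi^+-\varphi^-$.
\end{proof}

The next proof follows \cite[Lemma 3.2]{EMS}.

\begin{lem}\label{connected}
The open set $\Omega\setminus(\Gamma\cup Z)$ is connected and dense in $\Omega$.
\end{lem}

\begin{proof}
The set $Z$ has no interior points because $f(u)>0$, and density follows. One component of $\Omega\setminus(\Gamma\cup Z)$ contains a collar of $\partial\Omega$. Suppose that there is another component $U$. Then $\overline U\subset\Omega$ and $\partial U\subset\Gamma\cup Z$.

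Let $h_\delta(t)=\min\{1,(t/\delta-1)^+\}$. The function equal to $h_\delta(|V|)\psi_k$ in $U$ and to zero elsewhere is Lipschitz, with compact support in $U$. Using it in \eqref{weak} we get
\[
\int_Uf(u)h_\delta(|V|)\psi_k\,dx\le2\int_{U\cap\{\delta<|V|<2\delta\}}|DV|\,\psi_k\,dx+\int_\Omega|V||\nabla\psi_k|\,dx .
\]
For fixed $k$, the first term on the right tends to zero as $\delta\to0$. Letting then $k\to\infty$ we obtain $\int_Uf(u)\,dx\le0$, a contradiction.
\end{proof}

In the rest of this section $\Omega$ is symmetric with respect to $\{x_1=0\}$.

\begin{lem}\label{reflection}
If $u=u_\lambda$ in a nonempty open subset of $\Omega$, then $\lambda=0$ and $u=u_0$ in $\Omega\setminus(\Gamma\cup R_0(\Gamma))$.
\end{lem}

\begin{proof}
Let $G=\Omega\setminus(\Gamma\cup Z\cup R_\lambda(\Gamma))$. Removing a closed $\mathcal H^{n-1}$-null set does not disconnect a domain. So $G$ is connected and dense in $\Omega$, by Lemma \ref{connected}. The interior $O$ of $\{x\in G:u(x)=u_\lambda(x)\}$ is not empty.

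Let $x\in G\cap\overline O$. Then $u_\lambda(x)=u(x)>0$, so $x\in R_\lambda(\Omega)$, and $\nabla u_\lambda(x)=\nabla u(x)\ne0$. Near $x$ both functions are $C^2$, and $w=u-u_\lambda$ solves
\[
\dv(A(x)\nabla w)+b(x)w=0,
\]
with $A$ symmetric, positive definite and $C^1$, and $b$ bounded. For such equations a solution that vanishes on an open set vanishes identically \cite{GL}. Hence $x\in O$.

Thus $O=G$, and by continuity $u=u_\lambda$ in $\Omega\setminus(\Gamma\cup R_\lambda(\Gamma))$. In particular $\Omega\subset R_\lambda(\overline\Omega)=\overline\Omega+2\lambda e_1$, which forces $\lambda=0$.
\end{proof}

We now recall Brock's symmetrization. Let $M\subset\R$ be a finite union of bounded open intervals with disjoint closures. As the time $t$ increases from $0$, each interval keeps its length while its midpoint $m$ moves to $e^{-t}m$. Intervals that touch are merged, and the new interval continues by the same rule. We use the parameter $\tau=1-e^{-t}$ and call the resulting set $M^\tau$. The construction extends to measurable sets. For a function $v\ge0$ on $\R^n$, one defines $v^\tau$ by applying it to every set $\{v(\cdot,y)>s\}$, $s>0$. We need the following results from \cite{Br1} and \cite[Sections 2 and 3]{Br2}.
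\begin{itemize}
\item[(S1)] $|M^\tau|=|M|$, and $M\subset N$ implies $M^\tau\subset N^\tau$. In particular $v^\tau(\cdot,y)$ and $v(\cdot,y)$ are equimeasurable.
\item[(S2)] If $v\in W^{1,p}(\R^n)$ is nonnegative and has compact support, then $v^\tau\in W^{1,p}(\R^n)$, $E(v^\tau)\le E(v)$, and $v^\tau\to v$ in $L^p$ as $\tau\to0$.
\end{itemize}
By (S1), $u^\tau$ vanishes outside $\Omega$, so $u^\tau\in W^{1,p}_0(\Omega)$. By (S2) and the uniform convexity of $L^p$,
\begin{equation}\label{strong}
\nabla u^\tau\to\nabla u\quad\text{in }L^p\text{ as }\tau\to0 .
\end{equation}

The set $\pi(\Gamma)$ is compact and has measure zero in $\R^{n-1}$. We call the line $\R\times\{y\}$ \emph{good} if $y\notin\pi(\Gamma)$. We call $(y,s)$ \emph{regular} if the line is good, $s>0$, and $\partial_1u\ne0$ at every point of the line where $u=s$. On a good line almost every $s>0$ is regular, by Sard's theorem for $C^1$ functions of one variable. On good lines we use the representative
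\[
u^\tau(x_1,y)=\sup\big\{s:\ (y,s)\text{ is regular and }x_1\in\{u(\cdot,y)>s\}^\tau\big\},\qquad\sup\emptyset=0 .
\]
By the implicit function theorem, a regular pair has a neighbourhood $Q$ of regular pairs in which
\begin{equation}\label{intervals}
\{u(\cdot,y)>s\}=\bigcup_{j=1}^J\big(a_j(y,s),b_j(y,s)\big).
\end{equation}
Here $a_1<b_1<\dots<a_J<b_J$ belong to $C^1(\overline Q)$, and $\partial_sa_j>0>\partial_sb_j$. Put $m_j=(a_j+b_j)/2$. For small $\tau$ these intervals do not collide. Therefore, for $(y,s)\in Q$,
\begin{equation}\label{moved}
\begin{gathered}
\{u(\cdot,y)>s\}^\tau=\bigcup_{j=1}^J(a_j-\tau m_j,\,b_j-\tau m_j),\\
u^\tau(a_j-\tau m_j,y)=u^\tau(b_j-\tau m_j,y)=s .
\end{gathered}
\end{equation}

The following estimate is the main step of the paper.

\begin{lem}\label{key}
We have
\[
\limsup_{\tau\to0^+}\frac{E(u)-E(u^\tau)}{\tau}\le\D_{e_1}(u).
\]
\end{lem}

\begin{proof}
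Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ in an open neighbourhood $N$ of $\Gamma$. Let $X=\zeta x_1e_1$. For small $\tau$ the map $\Phi_\tau(x)=x-\tau X(x)$ is a diffeomorphism of $\Omega$. Set
\[
v_\tau=u^\tau\circ\Phi_\tau\in W^{1,p}_0(\Omega),\qquad\varphi_\tau=v_\tau-u .
\]

\emph{Step 1: lower bounds for $\varphi_\tau$.} Let $x=(x_1,y)\in\Omega$ lie on a good line, and let $(y,s)$ be regular with $s<u(x)$. Let $(a,b)$ be the component of $\{u(\cdot,y)>s\}$ that contains $x_1$, and let $m$ be its midpoint. By (S1),
\begin{equation}\label{inclusion}
u^\tau(\cdot,y)\ge s\quad\text{on }(a-\tau m,\,b-\tau m).
\end{equation}
If $x\in N$, the first coordinate of $\Phi_\tau(x)$ is $(1-\tau)x_1$. It lies in the interval in \eqref{inclusion}, because
\[
|(1-\tau)x_1-(1-\tau)m|\le|x_1-m|<\frac{b-a}2 .
\]
Letting $s\uparrow u(x)$ we obtain
\begin{equation}\label{sign}
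\varphi_\tau\ge0\quad\text{a.e. in }N .
\end{equation}

For a general $x$, let $L=\sup_\Omega|x_1|$ and take $s<\min_{|h|\le2L\tau}u(x+he_1)$. Then $(a,b)$ contains $[x_1-2L\tau,x_1+2L\tau]$, while $|\tau m|\le L\tau$ and $|\Phi_\tau(x)-x|\le L\tau$. So \eqref{inclusion} gives
\begin{equation}\label{rough}
v_\tau(x)\ge\min_{|h|\le2L\tau}u(x+he_1).
\end{equation}
Since $\nabla u$ is bounded away from $\Gamma$, it follows that for small $\tau$
\begin{equation}\label{outside}
\varphi_\tau\ge-C\tau\quad\text{a.e. in }\Omega\setminus N .
\end{equation}

\emph{Step 2: the limit of $\varphi_\tau/\tau$.} At points of good lines where $\partial_1u=0$, \eqref{rough} gives $\liminf_{\tau\to0}\varphi_\tau/\tau\ge0$.

For almost every $x$ with $\partial_1u(x)\ne0$ the pair $(y,u(x))$ is regular, by the area formula on each good line. Then $x_1$ is an endpoint of one of the intervals in \eqref{intervals}. Call $m(x)$ the midpoint of that interval. If $x_1$ is a left endpoint, then by \eqref{moved} the number $s=v_\tau(x)$ solves
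\[
a_j(y,s)-\tau m_j(y,s)=x_1-\tau\zeta(x)x_1 ,
\]
and similarly for a right endpoint. Differentiating at $\tau=0$ we find
\[
\lim_{\tau\to0}\frac{\varphi_\tau(x)}\tau=g(x):=\big(m(x)-\zeta(x)x_1\big)\,\partial_1u(x).
\]
We put $g=0$ where $\partial_1u=0$.

Write $g=(m-x_1)\partial_1u+(1-\zeta)x_1\partial_1u$. At either endpoint of $(a_j,b_j)$ the first term equals $\frac12(b_j-a_j)|\partial_1u|$. By the area formula, on every good line
\[
\int f(u)(m-x_1)\partial_1u\,dx_1=\int_0^\infty f(s)\,|\{u(\cdot,y)>s\}|\,ds=\int F(u)\,dx_1 .
\]
The second term vanishes near $\Gamma$, and an integration by parts gives
\[
\int_\Omega f(u)(1-\zeta)x_1\partial_1u\,dx=-\int_\Omega F(u)\,(1-\dv X)\,dx .
\]
Hence $\int_\Omega f(u)g\,dx=\int_\Omega F(u)\dv X\,dx$.

By \eqref{sign} and \eqref{outside}, the functions $f(u)\varphi_\tau/\tau$ are bounded below by a constant. Fatou's lemma yields
\begin{equation}\label{fatou}
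\liminf_{\tau\to0^+}\frac1\tau\int_\Omega f(u)\varphi_\tau\,dx\ge\int_\Omega F(u)\dv X\,dx .
\end{equation}

\emph{Step 3: comparison of the energies.} By convexity and Lemma \ref{test},
\begin{equation}\label{convex}
E(v_\tau)-E(u)\ge\int_\Omega V\cdot\nabla\varphi_\tau\,dx=\int_\Omega f(u)\varphi_\tau\,dx .
\end{equation}
On the other hand, the change of variables $\Phi_\tau$ gives
\[
E(v_\tau)=E(u^\tau)+\tau\int_\Omega\Big(\frac1p|\nabla u^\tau|^p\dv X-|\nabla u^\tau|^{p-2}DX\,\nabla u^\tau\cdot\nabla u^\tau\Big)dx+O(\tau^2).
\]
By \eqref{strong}, replacing $u^\tau$ with $u$ in the integral produces an error $o(\tau)$. Together with \eqref{fatou} and \eqref{convex}, this shows that the upper limit in the statement is at most
\[
\int_\Omega\Big(\Big(\frac1p|\nabla u|^p-F(u)\Big)\dv X-|\nabla u|^{p-2}DX\,\nabla u\cdot\nabla u\Big)dx=-\int_\Omega T:DX\,dx .
\]
By \eqref{defect} this is $\D_{e_1}(u)$.
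\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{ball}}\label{proofs}

We first bound the loss of energy from below. The computation is the one behind Brock's notion of local symmetry \cite{Br2}. We localize it to good lines, since $u$ need not be continuous across $\Gamma$.

\begin{lem}\label{local}
Let $\Omega$ and $u$ be as in Theorem \ref{main}, and assume that $E(u)-E(u^\tau)=o(\tau)$ as $\tau\to0$. If $(y_0,s_0)$ is regular, then the midpoints $m_j$ of the intervals in \eqref{intervals} are constant near $(y_0,s_0)$.
\end{lem}

\begin{proof}
Let $\theta_\pm(y)=s_0\pm(\delta-|y-y_0|)^+$. We take $\delta\in(0,s_0)$ so small that
\[
K=\{(y,s):\ \theta_-(y)<s<\theta_+(y)\}
\]
is compactly contained in $Q$. Let $\chi\ge0$ be a radially nonincreasing Lipschitz function with compact support, equal to $1$ on $\Omega$. For $v=u$ or $v=u^\tau$ put
\[
\underline v=\min\{v,\theta_-\},\qquad\overline v=\max\{v,\theta_+\chi\}.
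\]
On each line, a superlevel set of $\underline u$ or $\overline u$ is the corresponding superlevel set of $u$, or the empty set, or an interval centred at $0$. Hence $(\underline u)^\tau=\underline{u^\tau}$ and $(\overline u)^\tau=\overline{u^\tau}$. Moreover
\begin{align*}
E(v)={}&E(\underline v)+E(\overline v)+\frac1p\int_{\{\theta_-<v\le\theta_+\}}|\nabla v|^p\,dx\\
&-\frac1p\int_{\{v>\theta_-\}}|\nabla\theta_-|^p\,dx+\frac1p\int_{\{v>\theta_+\}}|\nabla\theta_+|^p\,dx-E(\theta_+\chi).
\end{align*}
The second line is the same for $u$ and $u^\tau$, by (S1). Applying (S2) to $\underline u$ and $\overline u$ we get
\begin{equation}\label{localloss}
E(u)-E(u^\tau)\ge I(0)-I(\tau),\qquad I(\tau):=\frac1p\int_{\{\theta_-<u^\tau\le\theta_+\}}|\nabla u^\tau|^p\,dx .
\end{equation}

Let $D$ denote the gradient in $(y,s)$. Put $\alpha_j=Da_j$ and $\beta_j=-Db_j$, so that $Dm_j=(\alpha_j-\beta_j)/2$. For $\xi\in\R^{n-1}$ and $\sigma>0$ let
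\[
\Psi(\xi,\sigma)=(1+|\xi|^2)^{p/2}\sigma^{1-p}.
\]
By \eqref{moved} we may use $(y,s)$ as coordinates in each of the $2J$ pieces of the domain of integration. For small $\tau$ this gives
\[
I(\tau)=\frac1p\sum_{j=1}^J\int_K\Big(\Psi(\alpha_j-\tau Dm_j)+\Psi(\beta_j+\tau Dm_j)\Big)\,dy\,ds .
\]
Consequently
\[
-I'(0)=\frac1{2p}\sum_{j=1}^J\int_K\big(\nabla\Psi(\alpha_j)-\nabla\Psi(\beta_j)\big)\cdot(\alpha_j-\beta_j)\,dy\,ds .
\]
The function $(z,\sigma)\mapsto\sigma|z/\sigma|^p$ is convex, and it is affine only along rays from the origin. Its restriction to $z=(1,\xi)$ is $\Psi$, which is therefore strictly convex. By \eqref{localloss} and the hypothesis, $-I'(0)\le0$. Hence $\alpha_j=\beta_j$ in $K$, that is, $Dm_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\D_{e_1}(u)\ge0$ follows from Lemma \ref{key} and (S2). Assume that $\D_{e_1}(u)=0$. Then $E(u)-E(u^\tau)=o(\tau)$ and Lemma \ref{local} applies.

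Let $(y_0,s_0)$ be regular and consider one of the intervals in \eqref{intervals}. Its midpoint $m_j$ equals a constant $\lambda$ near $(y_0,s_0)$. The points $(a_j(y,s),y)$, with $(y,s)$ near $(y_0,s_0)$, fill an open subset of $\Omega$, and there
\[
u_\lambda(a_j(y,s),y)=u(b_j(y,s),y)=s=u(a_j(y,s),y).
\]
By Lemma \ref{reflection}, $\lambda=0$ and $u$ is even in $x_1$.

So, on every good line, almost every superlevel set of $u$ is empty or is a single interval centred at $0$. Hence $u$ is nondecreasing for $x_1<0$ on good lines. These lines are dense, so $\partial_1u\ge0$ in $(\Omega\setminus\Gamma)\cap\{x_1<0\}$.

Finally, suppose that $\partial_1u(\bar x)=0$ at a point $\bar x\in\Omega\setminus(\Gamma\cup Z)$ with $\bar x_1<0$. Near $\bar x$, the function $\partial_1u\ge0$ solves a linear uniformly elliptic equation with bounded coefficients. By the strong maximum principle it vanishes in a ball centred at $\bar x$. In that ball $u=u_\lambda$ with $\lambda=\bar x_1\neq0$, contrary to Lemma \ref{reflection}.
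\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Let $\D(u)$ be the left-hand side of \eqref{poho} minus the right-hand side. For every orthonormal basis $e^1,\dots,e^n$ we have $\D(u)=\sum_i\D_{e^i}(u)$. Each term is nonnegative by Theorem \ref{main}, and \eqref{poho} follows.

If $\D(u)=0$, then $\D_e(u)=0$ for every unit vector $e$. So $u$ is invariant under all reflections that fix the origin, and it is radial.

Now let $u=U(|x|)$ be any radial solution of finite energy. No sphere is contained in $\Gamma$, so $U\in C^1((0,1])$. Lemma \ref{test} with radial test functions gives
\begin{equation}\label{flux}
r^{n-1}|U'|^{p-2}U'(r)=-\int_0^r\rho^{n-1}f(U(\rho))\,d\rho<0 .
\end{equation}
Thus $u$ is a solution with singular set contained in $\{0\}$. Let $\zeta\in C_c^\infty(B_1)$ be equal to $1$ near the origin. By \eqref{defect}, for every $r\in(0,1)$,
\[
|\D(u)|=\Big|\int_{B_1}T:D\big(\zeta(x/r)\,x\big)\,dx\Big|\le C\int_{B_r}|T|\,dx .
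\]
Letting $r\to0$ we obtain $\D(u)=0$.
\end{proof}

\begin{rem}\rm
If $\Gamma\subset\{x_1=0\}$, we may multiply $\zeta$ in \eqref{defect} by a cut-off function of $x_1/r$. The field $X$ stays uniformly Lipschitz, and letting $r\to0$ gives $\D_{e_1}(u)=0$. This explains why no Pohozaev condition appears in \cite{EFS,EMS}. Those papers do not assume finite energy, so their results are not contained in ours.
\end{rem}

\section{Proof of Theorem \ref{isolated} and Corollary \ref{gelfand}}\label{proofs2}

In this section $p=2$ and $n\ge4$. We first show that $\dv T$ cannot be concentrated at a point. The tool is Pacard's monotonicity formula \cite{Pa1}, which we derive for a general $f$.

\begin{lem}\label{noforce}
Let $f$ be as in Theorem \ref{isolated}\,{\rm(i)} and let $u$ be a solution of finite energy. If $\dv T=0$ in a punctured neighbourhood of $x_0\in\Omega$, then $\dv T=0$ in a full neighbourhood of $x_0$.
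\end{lem}

\begin{proof}
Take $x_0=0$ and consider only small $r>0$. A Lipschitz field $\eta(|x|)x$ stays uniformly Lipschitz when it is cut off near the origin, so it is an admissible test field for $\dv T=0$. Using such fields, and Lemma \ref{test} with $\varphi=\eta(|x|)u$, we get for almost every $r$
\begin{align}
r\int_{\partial B_r}\Big(\frac12|\nabla u|^2-F(u)-u_r^2\Big)&=\int_{B_r}\Big(\frac{n-2}2|\nabla u|^2-nF(u)\Big),\label{id1}\\
\int_{B_r}|\nabla u|^2&=\int_{B_r}uf(u)+\int_{\partial B_r}uu_r .\label{id2}
\end{align}
Put $\beta=2/(q-1)$ and $\gamma=2\beta+2=\beta(q+1)$. The assumption on $q$ says that $n-\gamma>1$. Define
\[
h(r)=r^{2\beta}\int_{S^{n-1}}u(r\omega)^2\,d\omega,\qquad
W(r)=r^{\gamma-n}\int_{B_r}\Big(\frac12|\nabla u|^2-F(u)\Big)+\frac\beta2h(r).
\]
Both functions are locally absolutely continuous, and
\begin{equation}\label{hprime}
rh'=2\beta h+2r^{\gamma-n}\int_{\partial B_r}uu_r .
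\end{equation}
From \eqref{id1}, \eqref{id2} and \eqref{hprime},
\[
rW'=r^{\gamma-n+1}\int_{\partial B_r}\Big(u_r+\frac{\beta u}r\Big)^2+\beta r^{\gamma-n}\int_{B_r}\big(uf(u)-(q+1)F(u)\big)\ge-Cr^\gamma .
\]
Hence $W\le C$. By \eqref{id2} and \eqref{hprime} we also have
\[
W=r^{\gamma-n}\int_{B_r}\Big(\frac12uf(u)-F(u)\Big)+\frac14rh' .
\]
The assumption on $f$ gives $\frac12sf(s)-F(s)\ge c\,sf(s)-C$ and $sf(s)\ge c\,s^{q+1}-C$. Therefore
\begin{equation}\label{ode}
c\,\Theta(r)+rh'(r)\le C,\qquad\Theta(r):=r^{\gamma-n}\int_{B_r}uf(u).
\end{equation}

In particular $h(\rho)\ge h(r)-C$ for $\rho\in[r/2,r]$. By Jensen's inequality on spheres,
\[
\Theta(r)\ge\frac cr\int_{r/2}^rh(\rho)^{\frac{q+1}2}d\rho-C\ge c\,\big((h(r)-C)^+\big)^{\frac{q+1}2}-C .
\]
Thus $rh'\le C-c\,((h-C)^+)^{(q+1)/2}$, with $(q+1)/2>1$. If $h$ exceeded a suitable constant at some radius, it would blow up at a smaller positive radius. So $h$ is bounded.

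Integrating \eqref{ode} over $[r,2r]$ with respect to $d\rho/\rho$ gives $\Theta\le C$. Then \eqref{id2}, \eqref{hprime} and \eqref{ode} give
\[
r^{\gamma-n}\int_{B_r}|\nabla u|^2=\Theta+\frac12rh'-\beta h\le C .
\]
We conclude that $\int_{B_r}|T|\le Cr^{n-\gamma}=o(r)$. Now cut off an arbitrary smooth test field in $B_r$. The error is at most $Cr^{-1}\int_{B_r}|T|$, which tends to zero with $r$.
\end{proof}

The next lemma provides finite energy. Its proof uses the symmetrization of the Newtonian kernel familiar from chemotaxis models \cite{SS}, together with a monotone vector field.

\begin{lem}\label{energy}
Under assumption {\rm(ii)} of Theorem \ref{isolated}, the solution has finite energy.
\end{lem}

\begin{proof}
Let $0\in\Gamma$ and choose $\rho$ with $\overline{B_\rho}\subset\Omega$ and $\overline{B_\rho}\cap\Gamma=\{0\}$. The function $u$ is positive and superharmonic in the punctured ball. By \cite{BL}, $f(u)\in L^1(B_\rho)$ and $-\Delta u=f(u)+\alpha\delta_0$ for some $\alpha\ge0$.

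Assumption (ii) implies that $f$ grows at least exponentially. If $\alpha>0$, then $u\ge c|x|^{2-n}$ near $0$ and $f(u)$ is not integrable. So $\alpha=0$. Assumption (ii) also gives $F(u)\in L^1(B_\rho)$.

Let $\mu$ be the measure $f(u)\,dx$ restricted to $B_\rho$, and let $w$ be its Newtonian potential. The function $H=u-w$ is harmonic in $B_\rho$. Its gradient is bounded there, because $\nabla u$ and $\nabla w$ are bounded near $\partial B_\rho$.

For $0<r<\rho$ let $X_r(x)=(1-r/|x|)^+x$. This field is the gradient of the convex function $\frac12((|x|-r)^+)^2$. It vanishes in $B_r$ and satisfies $0\le\dv X_r\le n$. Integrating by parts and dropping the nonnegative term on $\partial B_\rho$, we have
\[
\int X_r\cdot\nabla u\,d\mu=\int_{B_\rho}X_r\cdot\nabla F(u)\,dx\ge-n\int_{B_\rho}F(u)\,dx .
\]
Since $\int|x-z|^{1-n}d\mu(z)$ is bounded for $|x|\ge r$, Fubini's theorem gives
\[
\int X_r\cdot\nabla w\,d\mu=-\frac1{2|S^{n-1}|}\iint\frac{(X_r(x)-X_r(z))\cdot(x-z)}{|x-z|^n}\,d\mu(x)\,d\mu(z).
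\]
As $u=w+H$, the double integral is bounded above independently of $r$. Its integrand is nonnegative and tends to $|x-z|^{2-n}$ as $r\to0$. By Fatou's lemma, $\iint|x-z|^{2-n}d\mu\,d\mu<\infty$, that is, $\nabla w\in L^2(\R^n)$. Hence $\nabla u\in L^2(B_\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
In case (ii) the inequality $sf(s)\ge(q+1)F(s)$ holds for every $q$ when $s$ is large. By Lemma \ref{energy} it is therefore enough to consider case (i).

The support of the distribution $\dv T$ is a compact subset of the countable set $\Gamma$. By Lemma \ref{noforce} it has no isolated points, so it is empty by Baire's theorem. Thus $u$ is stationary, and Theorems \ref{main} and \ref{ball} apply.

Suppose that $\Omega$ is symmetric and that $u$ is unbounded near a point $\bar x$ with $\bar x_1<0$. Choose points $x^k\to\bar x$ on good lines with $u(x^k)\to\infty$. For $0<t<|\bar x_1|$ and large $k$, monotonicity gives $u(x^k+te_1)\ge u(x^k)$. Hence $\bar x+te_1\in\Gamma$ for all such $t$, which is impossible because $\Gamma$ is countable. The case $\bar x_1>0$ follows by symmetry.
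\end{proof}

\begin{proof}[Proof of Corollary \ref{gelfand}]
By Theorem \ref{isolated}\,(ii), $u=U(|x|)$ is radial and has finite energy. What remains is the classical analysis of radial solutions \cite{JL,MiPu}, which we include for completeness.

Put $a=\kappa r^2e^U$ and $b=-rU'$. Then
\[
ra'=a(2-b),\qquad rb'=a-(n-2)b,\qquad b(r)=r^{2-n}\int_0^r\rho^{n-3}a(\rho)\,d\rho,
\]
where the last identity is \eqref{flux}. Since $U$ decreases, $b\ge a/n$, that is, $(e^{-U})'\ge\kappa r/n$. Hence $a\le2n$, and $b$ is bounded too. The function
\[
\mathcal L=\tfrac12(b-2)^2+a-2(n-2)\log a
\]
satisfies $r\mathcal L'=-(n-2)(b-2)^2$, so it is nondecreasing as $r$ decreases.

If $\mathcal L\to\infty$ as $r\to0$, then $a\to0$ and so $b\to0$. It follows that $a\le Cr$ and $b\le Cr$ near $0$. Then $u$ is bounded, and hence smooth.

Otherwise the orbit stays in a compact subset of $\{a>0\}$. By LaSalle's principle it tends, as $r\to0$, to the equilibrium $(2(n-2),2)$. This is the strict global minimum point of $\mathcal L$, so by monotonicity the orbit is constant. Since $U(1)=0$, we get $\kappa=2(n-2)$ and $U=-2\log r$.
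\end{proof}

\end{document}
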